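\documentclass[a4paper, 11pt, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{step}{Step}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Defects in a thin nematic slab]
{Defects in a thin nematic slab:\\ a short proof by moving the cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

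\begin{abstract}
Consider the one-constant Oseen-Frank energy in a thin slab, with a planar
lateral datum of degree $d>0$ and weak planar anchoring on the two faces.
Canevari and Segatti proved that its minimizers converge, as the thickness
vanishes, to a canonical harmonic map whose $d$ defects minimize the
Renormalized Energy. We give a short proof of this theorem, under a slightly
weaker assumption on the scaling. In stereographic coordinates the unit-length
constraint disappears, so that the defect cores of a minimizer can be cut out
and glued back at any other points by an explicit formula. The energy of the
cores cancels in the resulting comparison, which identifies both the limit map
and the position of the defects.

\smallskip
\noindent
{\bf Keywords:} Nematics; Thin films; Vortices; Renormalized Energy;
Stereographic projection.

\smallskip
\noindent
{\bf MSC:} 49J45 (35Q56; 82D30).
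\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a bounded, simply connected Lipschitz domain $\Omega\subset\R^2$, and write
$x=(x',x_3)$ for the points of the slab $Q:=\Omega\times(0,1)$. Given $\eps>0$
and a thickness $\eta=\eta(\eps)>0$, the energy of a director field
$U\colon Q\to\S^2$ is
\begin{equation}\label{eq:F}
 F_\eps(U):=\frac12\int_Q\abs{\nabla_\eps U}^2\d x
 +\frac1{2\eps^2}\int_{\Omega\times\{0,1\}}U_3^2\d x',
 \qquad
 \nabla_\eps:=\left(\partial_1,\,\partial_2,\,\eta^{-1}\partial_3\right).
\end{equation}
We minimize it over
\[
 \mathcal A_g:=\left\{U\in H^1(Q;\S^2)\colon
 U(x)=(g(x'),0)\ \text{ on }\partial\Omega\times(0,1)\right\},
\]
where $g\in H^{1/2}(\partial\Omega;\S^1)$ has degree $d>0$.

When $\eps$ and $\eta$ are small, a field of low energy is nearly horizontal
and nearly independent of $x_3$. However, no map in $H^1(\Omega;\S^1)$ has trace
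$g$, so defects must form. The model for this behavior is the Ginzburg-Landau
functional
\begin{equation}\label{eq:GL}
 GL_\eps(v;A):=\int_A\left(\frac12\abs{Dv}^2
 +\frac1{4\eps^2}\left(1-\abs v^2\right)^2\right)\d x',
 \qquad v\colon A\subset\R^2\to\C .
\end{equation}
Bethuel, Brezis and H\'elein~\cite{BBH} described the limits of its minimizers
by means of canonical harmonic maps and of the Renormalized Energy $W_g$; both
notions are recalled in Section~\ref{ssec:chm}. Canevari and
Segatti~\cite[Theorem~1.1]{CS} showed that the same description applies
to~\eqref{eq:F} if $\sqrt2\,\eta(\eps)\le\eps$. Our purpose is to give a short
proof of their result. We only assume that, for some constant $K\ge1$,
\begin{equation}\label{eq:scaling}
 \eta(\eps)\le K\eps\qquad\text{for all }\eps>0 .
\end{equation}

\begin{theorem}\label{th:main}
Let $g\in H^{1/2}(\partial\Omega;\S^1)$ have degree $d>0$,
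assume~\eqref{eq:scaling}, and let $U_\eps$ minimize $F_\eps$ in
$\mathcal A_g$. From any sequence $\eps\to0$ one can extract a subsequence for
which there are distinct points $a_1,\dots,a_d\in\Omega$ and a map
$u\colon\Omega\setminus\{a_1,\dots,a_d\}\to\S^1$ such that:
\begin{enumerate}[label=(\roman*)]
 \item $U_\eps\to(u(x'),0)$ strongly in $L^q(Q)$, for every $q<+\infty$;
 \item $u\in W^{1,p}(\Omega;\S^1)$ for every $p\in(1,2)$, the trace of $u$ is
 $g$, and $u$ is smooth in $\Omega\setminus\{a_1,\dots,a_d\}$, with degree $1$
 around each $a_n$;
 \item $u$ is the canonical harmonic map determined by $g$ and
 $\ba=(a_1,\dots,a_d)$;
 \item $W_g(\ba)\le W_g(\bb)$ for every $d$-tuple $\bb$ of distinct points
 of $\Omega$.
\end{enumerate}
\end{theorem}

The proof in~\cite{CS}, which is the only earlier one we know, goes through a
$\Gamma$-convergence theorem at the order of the Renormalized Energy. It
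constructs a core energy along a subsequence and proves a three-layer
interpolation lemma for $\S^2$-valued maps. It then obtains the sharp lower
bound from an alternative on dyadic annuli, and the matching upper bound from a
recovery sequence and a diagonal argument. Finally, it identifies the limit map
by means of the Euler-Lagrange system.

We replace these steps by one comparison. Cut out of the minimizer the
cylinders of radius $r$ around its defects, translate them to arbitrary new
positions, and fill the rest of the slab with a horizontal field. The
cylinders carry exactly the same energy before and after the move, so their
energy need not be computed. What remains is an inequality between Dirichlet
integrals of $\S^1$-valued maps (Proposition~\ref{prop:move}). It gives~(iii)
if the cylinders stay in place, and~(iv) if they move. The gluing is done in
stereographic coordinates. There the unknown is an unconstrained complex-valued
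function, and a single layer with an explicit formula is enough
(Lemma~\ref{lemma:glue}).

\begin{remark}[On the results that are used]
Besides standard facts on Sobolev maps, we quote only the classical
two-dimensional vortex estimate of Jerrard and Sandier (Theorem~\ref{th:JS}),
on which~\cite{CS} relies as well. It is accurate only up to a bounded error,
so it says nothing about the position of the defects. We use no result
of~\cite{CS}, and no $\Gamma$-expansion of~\eqref{eq:GL} involving $W_g$. On the
other hand, we do not recover the $\Gamma$-convergence theorem of~\cite{CS},
which is a separate statement about general sequences of maps.
\end{remark}

Several ingredients are borrowed. Bounding the Ginzburg-Landau energy of a
vertical average is the idea of~\cite[Section~4.1]{CS}, and the replacement of
$U_3$ by $\abs{U_3}$ is used in~\cite[Section~5]{CS} to prove interior
regularity. Stereographic coordinates are a classical tool for $\S^2$-valued
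maps; for the two-dimensional analogue of~\eqref{eq:F} and its relation
with~\eqref{eq:GL}, see~\cite{AndreShafrir, HangLin}. Interpolation in a thin
layer next to a well-chosen circle follows the pattern
of~\cite{Luckhaus, BBH93}. The argument showing that the defects are interior
and have degree one is adapted from~\cite{BBH}, as is the principle that the
cost of a core does not depend on its location. Thin-film limits in the
Landau-de Gennes theory are studied in~\cite{GMS, Novack}.

\subsection{Notation}

We identify $\R^2$ with $\C$, and maps of $x'$ with maps of $x$ that do not
depend on $x_3$. We write $D:=(\partial_1,\partial_2)$ and
$D^\perp:=(-\partial_2,\partial_1)$. The open disk of center $c$ and radius $r$
is $B_r(c)$, and $B_r:=B_r(0)$. The counterclockwise unit tangent to a circle is
$\tau$. The polar angle around $c$ is $\theta_c$, so that
$e^{i\theta_c}=(x'-c)/\abs{x'-c}$ and $D\theta_c=D^\perp\log\abs{x'-c}$.
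A \emph{configuration} is a $d$-tuple $\ba$ of distinct points of $\Omega$, and
\[
 \Omega_r(\ba):=\Omega\setminus\bigcup_{n=1}^d\overline{B_r(a_n)}.
\]
A bar over a map always denotes the vertical average,
$\bar w:=\int_0^1w\d x_3$. The letter $C$ stands for constants that do not
depend on $\eps$, nor on the radii $r$, $\ell$ introduced below. Subsequences
are not relabelled.

\section{The Oseen-Frank energy in stereographic coordinates}
\label{sec:stereo}

In physical terms, $\eta$ is the aspect ratio of the film and $\eta/\eps^2$ is
the non-dimensional anchoring strength; the model is derived
in~\cite[Section~2]{CS}. We rewrite it by means of the inverse stereographic
projection
\[
 S\colon\C\to\S^2,\qquad S(z):=\frac{\left(2z,\,1-\abs z^2\right)}{1+\abs z^2}.
\]
This map is conformal with factor $2/(1+\abs z^2)$, hence $2$-Lipschitz, and
$S(z)=(z,0)$ if $\abs z=1$. For an open set $A\subset\R^2$ and
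$w\in H^1(A\times(0,1);\C)$, let
\[
 E_\eps(w;A):=\int_{A\times(0,1)}\frac{2\abs{\nabla_\eps w}^2}{(1+\abs w^2)^2}\d x
 +\frac1{2\eps^2}\int_{A\times\{0,1\}}
 \left(\frac{1-\abs w^2}{1+\abs w^2}\right)^2\d x' .
\]
Then $E_\eps(w;\Omega)=F_\eps(S\circ w)$. The energy $E_\eps$ is invariant under
horizontal translations and under multiplication of $w$ by a constant in
$\S^1$. Moreover,
\begin{equation}\label{eq:planar}
 E_\eps(v;A)=\frac12\int_A\abs{Dv}^2\d x'\qquad\text{if }v\in H^1(A;\S^1).
\end{equation}
To estimate $E_\eps$, we introduce two functions of $x'$:
\[
 p_\eps(w):=\frac1{\eta^2}\int_0^1\abs{\partial_3w}^2\d x_3
 +\frac1{\eps^2}\sum_{t\in\{0,1\}}\left(1-\abs{w(\cdot,t)}\right)^2,
 \qquad
 e_\eps(w):=\int_0^1\abs{Dw}^2\d x_3+p_\eps(w).
\]
The quotient $(1+s)/(1+s^2)$ is at most $2$ for $s\ge0$, and at least $1$ for
$s\in[0,1]$. Therefore
\begin{align}
 E_\eps(w;A)&\le2\int_Ae_\eps(w)\d x' &&\text{for every }w,\label{eq:above}\\
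 E_\eps(w;A)&\ge\frac12\int_Ae_\eps(w)\d x' &&\text{if }\abs w\le1.\label{eq:below}
\end{align}

\begin{lemma}\label{lemma:chart}
Let $U_\eps$ minimize $F_\eps$ in $\mathcal A_g$, and set
\begin{equation}\label{eq:w}
 w_\eps:=\frac{U_{\eps,1}+iU_{\eps,2}}{1+\abs{U_{\eps,3}}}.
\end{equation}
Then $\abs{w_\eps}\le1$, and $w_\eps$ minimizes $E_\eps(\cdot\,;\Omega)$ among
all maps in $H^1(Q;\C)$ that equal $g$ on $\partial\Omega\times(0,1)$.
\end{lemma}

\begin{proof}
Clearly $w_\eps$ is such a map, and $\abs{w_\eps}\le1$. A direct computation
gives $S\circ w_\eps=(U_{\eps,1},U_{\eps,2},\abs{U_{\eps,3}})$, so
$E_\eps(w_\eps;\Omega)=F_\eps(U_\eps)$. If $w$ is any competitor, then
$S\circ w\in\mathcal A_g$, and hence
$F_\eps(U_\eps)\le F_\eps(S\circ w)=E_\eps(w;\Omega)$.
\end{proof}

\section{Preliminaries}

\subsection{Jacobians and the vortex estimate}

The current of a complex-valued map $v$ is $j(v):=v_1Dv_2-v_2Dv_1$. Its Jacobian
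is the distribution $Jv:=\operatorname{curl}j(v)$, that is,
$\langle Jv,\zeta\rangle=-\int j(v)\cdot D^\perp\zeta\d x'$. For $\S^1$-valued
maps we have $\abs{Dv}=\abs{j(v)}$, $j(v\tilde v)=j(v)+j(\tilde v)$ and
$j(e^{i\phi})=D\phi$.

Let $A=B_R(c)\setminus\overline{B_r(c)}$ and $v\in H^1(A;\S^1)$. Suppose that
$v$ has degree $k$, in the sense that
$\int_{\partial B_\rho(c)}j(v)\cdot\tau\d s=2\pi k$ for a.e.\ $\rho\in(r,R)$.
Then
\begin{equation}\label{eq:annulus}
 \frac12\int_A\abs{Dv}^2\d x'
 =\pi k^2\log\frac Rr+\frac12\int_A\abs{j(v)-kD\theta_c}^2\d x' .
\end{equation}
Indeed, $D\theta_c=\tau/\rho$ is orthogonal to $j(v)-kD\theta_c$ in
$L^2(\partial B_\rho(c))$ for a.e.\ $\rho$.

The following estimate goes back to~\cite{Jerrard, Sandier, JerrardSoner}. We
take it in the form of~\cite[Theorem~4.1]{AP}, where the Jacobian is normalized
as one half of ours.

\begin{theorem}\label{th:JS}
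Let $\omega\subset\R^2$ be a disk, and let $v_\eps\in H^1(\omega;\C)$ satisfy
$GL_\eps(v_\eps;\omega)\le C\abs{\log\eps}$ along a sequence $\eps\to0$. Then
there are a subsequence, finitely many distinct points $a_n\in\omega$, nonzero
integers $d_n$ and a constant $C_0$ such that
$Jv_\eps\to2\pi\sum_nd_n\delta_{a_n}$ in $\mathcal D'(\omega)$ and, for every $n$
and every sufficiently small $r>0$,
\[
 \liminf_{\eps\to0}\left(GL_\eps(v_\eps;B_r(a_n))
 -\pi\abs{d_n}\log\frac r\eps\right)\ge-C_0 .
\]
\end{theorem}

\subsection{Canonical harmonic maps and Renormalized Energy}
\label{ssec:chm}

We need two standard lifting facts (see~\cite{BM}). Every map in
$H^1(\Omega;\S^1)$ is of the form $e^{i\phi}$ with $\phi\in H^1(\Omega;\R)$.
Every map of degree zero in $H^{1/2}(\partial\Omega;\S^1)$ is of the form
$e^{i\phi}$ with $\phi\in H^{1/2}(\partial\Omega;\R)$, and $\phi$ is unique up to
a constant in $2\pi\Z$.

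Let $\ba$ be a configuration. By the second fact, applied to
$g\prod_ne^{-i\theta_{a_n}}$, exactly one map of the form
\begin{equation}\label{eq:chm}
 u_\ba=e^{ih}\prod_{n=1}^de^{i\theta_{a_n}},
 \qquad h\in H^1(\Omega;\R)\text{ harmonic},
\end{equation}
has trace $g$. This is the \emph{canonical harmonic map}
of~\cite[Section~I.3]{BBH}. Since $j(u_\ba)=Dh+\sum_nD\theta_{a_n}$, it solves
\[
 \Div j(u_\ba)=0,\qquad Ju_\ba=2\pi\sum_{n=1}^d\delta_{a_n}\qquad\text{in }\Omega,
\]
which are the equations used to define it in~\cite{CS}. It belongs to
$W^{1,p}(\Omega)$ for $p<2$ and is smooth away from the points $a_n$. Near
$a_n$, it equals $e^{i(\theta_{a_n}+h_n)}$ for a function $h_n$ that is smooth
across $a_n$. By~\eqref{eq:annulus}, it follows that the limit
\begin{equation}\label{eq:W}
 W_g(\ba):=\lim_{r\to0}\left(\frac12\int_{\Omega_r(\ba)}\abs{Du_\ba}^2\d x'
 -\pi d\abs{\log r}\right)
\end{equation}
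exists and is finite. This is the \emph{Renormalized Energy}.

\subsection{Existence of minimizers and an upper bound}

Fix a configuration $\bb$ and, for small $\eps$, let
$w:=\min\left(1,\eps^{-1}\dist(x',\{b_1,\dots,b_d\})\right)u_\bb$. Then
$S\circ w\in\mathcal A_g$. Thus $\mathcal A_g$ is nonempty, and minimizers exist
by the direct method. We have $w=u_\bb$ in $\Omega_\eps(\bb)$, and
$e_\eps(w)\le C\eps^{-2}$ in the disks $B_\eps(b_n)$. By~\eqref{eq:planar},
\eqref{eq:above} and~\eqref{eq:W}, the maps~\eqref{eq:w} therefore satisfy
\begin{equation}\label{eq:upper}
 E_\eps(w_\eps;\Omega)\le E_\eps(w;\Omega)\le\pi d\abs{\log\eps}+C .
\end{equation}

\section{The comparison result}

From now on, $w_\eps$ is the minimizer defined by~\eqref{eq:w}.

\subsection{Vertical averages and compactness}

Let $w\in H^1(A\times(0,1);\C)$. For a.e.\ $x'$ and all $t\in[0,1]$, we have
\[
 \abs{w(x',t)-\bar w(x')}\le\int_0^1\abs{\partial_3w}\d x_3,
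 \qquad
 \big|1-\abs{\bar w(x')}\big|\le\big|1-\abs{w(x',0)}\big|
 +\int_0^1\abs{\partial_3w}\d x_3 .
\]
By~\eqref{eq:scaling} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:mean}
 \abs{w(\cdot,t)-\bar w}^2\le K^2\eps^2p_\eps(w),
 \qquad
 \left(1-\abs{\bar w}\right)^2\le2K^2\eps^2p_\eps(w).
\end{equation}
If $\abs w\le1$, the second estimate gives
$(1-\abs{\bar w}^2)^2\le8K^2\eps^2p_\eps(w)$. Since also
$\abs{D\bar w}^2\le\int_0^1\abs{Dw}^2\d x_3$, we deduce from~\eqref{eq:below}
that
\begin{equation}\label{eq:GLbound}
 GL_{2K\eps}(\bar w;A)\le E_\eps(w;A)\qquad\text{if }\abs w\le1 .
\end{equation}

\begin{prop}\label{prop:compact}
There are a subsequence, a configuration $\ba$ and a map
\begin{equation}\label{eq:u}
 u=e^{i\phi}\prod_{n=1}^de^{i\theta_{a_n}},\qquad\phi\in H^1(\Omega;\R),
\end{equation}
with trace $g$, such that for every small $r>0$
\begin{equation}\label{eq:compact}
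 \limsup_{\eps\to0}E_\eps(w_\eps;\Omega_r(\ba))<+\infty,
 \qquad
 \bar w_\eps\rightharpoonup u\quad\text{weakly in }H^1(\Omega_r(\ba)).
\end{equation}
\end{prop}

\begin{proof}
Fix a configuration $\bb$ and a disk $\omega\supset\overline\Omega$. Extend
$u_\bb$ to $\omega$ by extending the function $h$ in~\eqref{eq:chm} to an element
of $H^1(\omega)$, and set $w_\eps:=u_\bb$ on
$(\omega\setminus\Omega)\times(0,1)$. This adds a fixed amount of energy,
so~\eqref{eq:upper} holds with $\omega$ in place of $\Omega$.

\setcounter{step}{0}
\begin{step}[The energy away from the defects]
By~\eqref{eq:GLbound}, Theorem~\ref{th:JS} applies to $\bar w_\eps$, with
parameter $2K\eps$. It provides points $a_n\in\omega$ and integers $d_n\ne0$. If
$\zeta\in C^\infty_c(\omega)$ equals $1$ near $\overline\Omega$ and near all the
$a_n$, then
$\langle J\bar w_\eps,\zeta\rangle=\langle Ju_\bb,\zeta\rangle=2\pi d$. Hence
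$\sum_nd_n=d$.

Let $\omega_r:=\omega\setminus\bigcup_n\overline{B_r(a_n)}$. We subtract
from~\eqref{eq:upper} the lower bounds on the disks $B_r(a_n)$ given
by~\eqref{eq:GLbound} and Theorem~\ref{th:JS}. For small $r$, and for $\eps$
small depending on $r$, we obtain
\[
 0\le E_\eps(w_\eps;\omega_r)
 \le\pi d\abs{\log\eps}-\pi\sum_n\abs{d_n}\log\frac r\eps+C .
\]
This forces $\sum_n\abs{d_n}\le d$. Thus all the $d_n$ are positive, and
\begin{equation}\label{eq:outside}
 \limsup_{\eps\to0}E_\eps(w_\eps;\omega_r)\le\pi d\abs{\log r}+C .
\end{equation}
By~\eqref{eq:GLbound}, a further subsequence of $\bar w_\eps$ converges to an
$\S^1$-valued map $u$, weakly in $H^1(\omega_r)$ and strongly in
$L^2(\omega_r)$, for every small $r$. The limit equals $u_\bb$ outside $\Omega$,
and $\frac12\int_{\omega_r}\abs{Du}^2\le\pi d\abs{\log r}+C$.
\end{step}

\begin{step}[The form of the limit]
Fix $R>0$ such that the disks $B_R(a_n)$ are disjoint and contained in $\omega$.
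Test the convergence of the Jacobians with $\zeta(\abs{x'-a_n})$, where $\zeta$
is smooth, constant near $0$ and zero near $R$. Since $j(\bar w_\eps)$ converges
weakly to $j(u)$ away from the points $a_n$, we find
\[
 2\pi d_n\,\zeta(0)=-\int_0^R\zeta'(\rho)
 \left(\int_{\partial B_\rho(a_n)}j(u)\cdot\tau\d s\right)\d\rho .
\]
Here $\zeta'$ is an arbitrary test function on $(0,R)$, so the inner integral
equals $2\pi d_n$ for a.e.\ $\rho$. Then~\eqref{eq:annulus} gives
\[
 \sum_n\left(\pi d_n^2\log\frac Rr
 +\frac12\int_{B_R(a_n)\setminus B_r(a_n)}
 \abs{j(u)-d_nD\theta_{a_n}}^2\d x'\right)\le\pi d\abs{\log r}+C .
\]
Letting $r\to0$, we first obtain $\sum_nd_n^2\le d=\sum_nd_n$. Hence every $d_n$
equals $1$, and there are $d$ points. The logarithmic terms now cancel, and we
obtain
\begin{equation}\label{eq:L2}
 j(u)-D\theta_{a_n}\in L^2(B_R(a_n))\qquad\text{for every }n.
\end{equation}

Outside $\Omega$, the current $j(u)=j(u_\bb)$ is square integrable.
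By~\eqref{eq:L2}, $\abs{x'-a_n}^{-1}$ is then square integrable on
$B_R(a_n)\setminus\Omega$. If $a_n\notin\Omega$, this is impossible, because
that set contains a circular sector with vertex $a_n$. So $\ba$ is a
configuration, and $u$ inherits the trace $g$ from $\bar w_\eps$. Finally,
by~\eqref{eq:L2}, the map $u\prod_ne^{-i\theta_{a_n}}$ has square integrable
gradient in $\Omega\setminus\{a_1,\dots,a_d\}$. Points have zero capacity, so
this map belongs to $H^1(\Omega;\S^1)$. Lifting it gives~\eqref{eq:u}.\qedhere
\end{step}
\end{proof}

\subsection{A gluing lemma}

For a map $z$ defined on a cylinder $\partial B_r\times(0,1)$, we define
$\nabla_\eps z$ and $e_\eps(z)$ with the tangential derivative $\partial_\tau$ in
place of $D$. The estimates~\eqref{eq:mean} involve only the vertical variable,
so they hold for $z$ as well.

\begin{lemma}\label{lemma:glue}
Let $0<\ell<r$, $A:=B_{r+\ell}\setminus\overline{B_r}$ and $v\in H^1(A;\S^1)$.
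Suppose that $z_\eps\in H^1(\partial B_r\times(0,1);\C)$ satisfy
\[
 \int_{\partial B_r}e_\eps(z_\eps)\d s\le M,
 \qquad\bar z_\eps\to v\quad\text{in }L^2(\partial B_r).
\]
Then, for small $\eps$, there is $Z_\eps\in H^1(A\times(0,1);\C)$ that equals
$z_\eps$ on $\partial B_r\times(0,1)$, equals $v$ on
$\partial B_{r+\ell}\times(0,1)$, and satisfies
\[
 \limsup_{\eps\to0}E_\eps(Z_\eps;A)\le C\left(\ell M+\int_A\abs{Dv}^2\d x'\right),
\]
where $C$ depends only on $K$.
\end{lemma}

\begin{proof}
We have $\int_{\partial B_r}\abs{\partial_\tau\bar z_\eps}^2\d s\le M$. Hence the
trace of $v$ on $\partial B_r$ satisfies the same bound, and $\bar z_\eps\to v$
uniformly on $\partial B_r$. For small $\eps$ we thus have
$\abs{\bar z_\eps}\ge1/2$, and the principal argument
$\beta:=\arg(\bar z_\eps/v)$ belongs to $H^1(\partial B_r)$ and tends to zero
uniformly. Set
\[
 f:=z_\eps-ve^{i\beta}=z_\eps-\frac{\bar z_\eps}{\abs{\bar z_\eps}}
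 \qquad\text{on }\partial B_r\times(0,1).
\]
Then
\begin{gather*}
 \abs{\partial_\tau\beta}\le2\abs{\partial_\tau\bar z_\eps}+\abs{\partial_\tau v},
 \qquad
 \abs{\nabla_\eps f}\le\abs{\nabla_\eps z_\eps}+2\abs{\partial_\tau\bar z_\eps},\\
 \abs f\le\abs{z_\eps-\bar z_\eps}+\big|1-\abs{\bar z_\eps}\big| .
\end{gather*}
Together with~\eqref{eq:mean}, these inequalities give
\begin{equation}\label{eq:f}
 \int_{\partial B_r}\abs{\partial_\tau\beta}^2
 +\int_{\partial B_r\times(0,1)}\abs{\nabla_\eps f}^2
 +\frac1{\eps^2}\sup_{t\in[0,1]}\int_{\partial B_r}\abs{f(\cdot,t)}^2\le CM .
\end{equation}
Extend $\beta$ and $f$ so that they do not depend on $\abs{x'}$, and define
\begin{equation}\label{eq:Z}
 Z_\eps:=ve^{i\chi\beta}+\chi f,\qquad\chi(x'):=\frac{r+\ell-\abs{x'}}\ell .
\end{equation}
This map has the required traces. Its first summand has modulus one, so
\[
 \big|1-\abs{Z_\eps}\big|\le\abs f,
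 \qquad
 \abs{\nabla_\eps Z_\eps}\le\abs{Dv}+\abs{D\beta}+\abs{\nabla_\eps f}
 +\frac{\abs\beta+\abs f}\ell .
\]
We integrate in polar coordinates, using $r\le\abs{x'}\le2r$ and~\eqref{eq:f}:
\[
 \int_Ae_\eps(Z_\eps)\d x'\le C\left(\int_A\abs{Dv}^2\d x'+\ell M
 +\frac{\norm\beta_{L^2(\partial B_r)}^2+\eps^2M}\ell\right).
\]
The last term vanishes as $\eps\to0$, and~\eqref{eq:above} concludes the proof.
\end{proof}

\subsection{Moving the cores}

\begin{prop}\label{prop:move}
Let $\ba$ and $u$ be given by Proposition~\ref{prop:compact}, and let $\bb$ be
any configuration. For almost every small $r>0$, the following holds. If
$v\in H^1(\Omega_r(\bb);\S^1)$ equals $g$ on $\partial\Omega$ and, for some
constants $\alpha_n\in\S^1$,
\begin{equation}\label{eq:match}
 v(b_n+y)=\alpha_n\,u(a_n+y)\qquad\text{for }\abs y=r,\quad n=1,\dots,d,
\end{equation}
then
\begin{equation}\label{eq:move}
 \int_{\Omega_r(\ba)}\abs{Du}^2\d x'\le\int_{\Omega_r(\bb)}\abs{Dv}^2\d x' .
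\end{equation}
\end{prop}

\begin{proof}
We consider radii $r$ so small that the closed disks of radius $2r$ around the
$a_n$ are disjoint and contained in $\Omega$, and likewise for the $b_n$.

\setcounter{step}{0}
\begin{step}[Choice of the radius]
By Fubini's theorem, for a.e.\ $r$ the trace of each $w_\eps$ on
$\partial B_r(a_n)\times(0,1)$ is of class $H^1$, and its density $e_\eps$ is at
most the restriction of $e_\eps(w_\eps)$. By~\eqref{eq:below}
and~\eqref{eq:compact}, the functions
\[
 M_\eps(r):=\sum_{n=1}^d\int_{\partial B_r(a_n)}e_\eps(w_\eps)\d s
\]
are bounded in $L^1$, as $\eps\to0$, on every compact interval of small positive
radii. By Fatou's lemma, $\liminf_{\eps\to0}M_\eps(r)<+\infty$ for a.e.\ $r$.
Fix a radius with both properties, and a subsequence along which
$M_\eps(r)\le M$. Since the trace operator is compact, \eqref{eq:compact} also
gives $\bar w_\eps\to u$ in $L^2(\partial B_r(a_n))$.
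\end{step}

\begin{step}[The competitor]
Let $v$ be as in the statement, let $\ell\in(0,r)$, and set
$A:=B_{r+\ell}\setminus\overline{B_r}$. By Step~1 and~\eqref{eq:match},
Lemma~\ref{lemma:glue} applies to the maps $v(b_n+\cdot)$ and
$z_\eps(y,x_3):=\alpha_nw_\eps(a_n+y,x_3)$. Call $Z_{\eps,n}$ the resulting map.
Define $\tilde w_\eps:=v$ on $\Omega_{r+\ell}(\bb)\times(0,1)$, and
\[
 \tilde w_\eps(b_n+y,x_3):=
 \begin{cases}
  \alpha_n\,w_\eps(a_n+y,x_3)&\text{if }\abs y<r,\\
  Z_{\eps,n}(y,x_3)&\text{if }y\in A .
 \end{cases}
\]
The traces match, so $\tilde w_\eps\in H^1(Q;\C)$, and $\tilde w_\eps=g$ on the
lateral boundary. By Lemma~\ref{lemma:chart},
$E_\eps(w_\eps;\Omega)\le E_\eps(\tilde w_\eps;\Omega)$. By the invariances of
$E_\eps$,
\[
 E_\eps(\tilde w_\eps;B_r(b_n))=E_\eps(w_\eps;B_r(a_n))\qquad\text{for every }n.
\]
We cancel these terms and use~\eqref{eq:GLbound} and~\eqref{eq:planar}:
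\[
 \frac12\int_{\Omega_r(\ba)}\abs{D\bar w_\eps}^2\d x'
 \le E_\eps(w_\eps;\Omega_r(\ba))
 \le\frac12\int_{\Omega_r(\bb)}\abs{Dv}^2\d x'+\sum_{n=1}^dE_\eps(Z_{\eps,n};A).
\]
Letting $\eps\to0$, by weak lower semicontinuity and Lemma~\ref{lemma:glue} we
obtain
\[
 \int_{\Omega_r(\ba)}\abs{Du}^2\d x'\le\int_{\Omega_r(\bb)}\abs{Dv}^2\d x'
 +C\sum_{n=1}^d\left(\ell M+\int_{b_n+A}\abs{Dv}^2\d x'\right).
\]
The last sum tends to zero as $\ell\to0$, which proves~\eqref{eq:move}.\qedhere
\end{step}
\end{proof}

\section{Identification of the limit}

It remains to choose two test maps in Proposition~\ref{prop:move}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take the subsequence, the configuration $\ba$ and the map $u$ given by
Proposition~\ref{prop:compact}.

\setcounter{step}{0}
\begin{step}[Proof of (i)]
By~\eqref{eq:compact}, Rellich's theorem and the bound $\abs{\bar w_\eps}\le1$,
we have $\bar w_\eps\to u$ in $L^2(\Omega)$. By~\eqref{eq:mean},
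\eqref{eq:below} and~\eqref{eq:upper},
$\norm{w_\eps-\bar w_\eps}^2_{L^2(Q)}\le C\eps^2\abs{\log\eps}$. Hence
$w_\eps\to u$ in $L^2(Q)$ and, by boundedness, in every $L^q(Q)$ with
$q<+\infty$. The distance from $U_\eps$ to $(u,0)$ does not depend on the sign
of $U_{\eps,3}$, so
\[
 \abs{U_\eps-(u,0)}=\abs{S(w_\eps)-S(u)}\le2\abs{w_\eps-u},
\]
and (i) follows.
\end{step}

\begin{step}[Proof of (ii) and (iii)]
Let $\zeta\in C^\infty_c(\Omega\setminus\{a_1,\dots,a_d\})$ be real-valued. Apply
Proposition~\ref{prop:move} with $\bb=\ba$, $\alpha_n=1$ and $v=ue^{it\zeta}$,
at a radius $r$ such that $\zeta$ is supported in $\Omega_r(\ba)$. This gives
\[
 2t\int_\Omega j(u)\cdot D\zeta\d x'+t^2\int_\Omega\abs{D\zeta}^2\d x'\ge0
 \qquad\text{for all }t\in\R,
\]
so the first integral vanishes. By~\eqref{eq:u},
$j(u)=D\phi+\sum_nD\theta_{a_n}$, and each $D\theta_{a_n}$ is divergence free.
Hence $\int_\Omega D\phi\cdot D\zeta\d x'=0$. Such functions $\zeta$ are dense in
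$H^1_0(\Omega)$ and $\phi\in H^1(\Omega)$, so $\phi$ is harmonic in $\Omega$.
Comparing with~\eqref{eq:chm}, we conclude that $u=u_\ba$. This is~(iii),
and~(ii) follows from the properties listed in Section~\ref{ssec:chm}.
\end{step}

\begin{step}[Proof of (iv)]
Let $\bb$ be any configuration. By~\eqref{eq:chm}, there are real functions
$\psi_n$, smooth in a neighborhood of the origin, such that
\[
 u_\ba(a_n+y)=e^{i\psi_n(y)}\,u_\bb(b_n+y)\qquad\text{for small }y\ne0 .
\]
For small $r$, define $\xi$ on $\Omega_r(\bb)$ by
\[
 \xi(b_n+y):=\left(2-\frac{\abs y}r\right)\left(\psi_n(y)-\psi_n(0)\right)
 \qquad\text{for }r\le\abs y\le2r,
\]
and $\xi:=0$ elsewhere. The map $v:=u_\bb e^{i\xi}$ has trace $g$ on
$\partial\Omega$ and satisfies~\eqref{eq:match} with
$\alpha_n=e^{-i\psi_n(0)}$. On the annuli $r\le\abs{x'-b_n}\le2r$ we have
$\abs{D\xi}\le C$ and $\abs{Du_\bb}\le C/r$, and their total area is at most
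$Cr^2$. Therefore, for almost every small $r$, Proposition~\ref{prop:move}
yields
\[
 \int_{\Omega_r(\ba)}\abs{Du_\ba}^2\d x'
 \le\int_{\Omega_r(\bb)}\abs{j(u_\bb)+D\xi}^2\d x'
 \le\int_{\Omega_r(\bb)}\abs{Du_\bb}^2\d x'+Cr .
\]
Divide by $2$, subtract $\pi d\abs{\log r}$, and let $r\to0$ along these radii.
By~\eqref{eq:W}, we obtain $W_g(\ba)\le W_g(\bb)$.\qedhere
\end{step}
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
R.~Alicandro and M.~Ponsiglione.
\newblock Ginzburg-Landau functionals and renormalized energy: a revised
$\Gamma$-convergence approach.
\newblock {\em J. Funct. Anal.}, 266(8):4890--4907, 2014.

\bibitem{AndreShafrir}
N.~Andr\'e and I.~Shafrir.
\newblock On nematics stabilized by a large external field.
\newblock {\em Rev. Math. Phys.}, 11(6):653--710, 1999.

\bibitem{BBH93}
F.~Bethuel, H.~Brezis, and F.~H\'elein.
\newblock Asymptotics for the minimization of a Ginzburg-Landau functional.
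\newblock {\em Calc. Var. Partial Differential Equations}, 1(2):123--148, 1993.

\bibitem{BBH}
F.~Bethuel, H.~Brezis, and F.~H\'elein.
\newblock {\em Ginzburg-Landau vortices}.
\newblock Birkh\"auser, Boston, 1994.

\bibitem{BM}
H.~Brezis and P.~Mironescu.
\newblock {\em Sobolev maps to the circle}.
\newblock Birkh\"auser/Springer, New York, 2021.

\bibitem{CS}
G.~Canevari and A.~Segatti.
\newblock Dimensional reduction and emergence of defects in the Oseen-Frank
model for nematic liquid crystals.
\newblock arXiv:2307.11396, 2023.

\bibitem{GMS}
D.~Golovaty, J.~A. Montero, and P.~Sternberg.
\newblock Dimension reduction for the Landau-de Gennes model in planar nematic
thin films.
\newblock {\em J. Nonlinear Sci.}, 25(6):1431--1451, 2015.

\bibitem{HangLin}
F.~B. Hang and F.-H. Lin.
\newblock Static theory for planar ferromagnets and antiferromagnets.
\newblock {\em Acta Math. Sin. (Engl. Ser.)}, 17(4):541--580, 2001.

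\bibitem{Jerrard}
R.~L. Jerrard.
\newblock Lower bounds for generalized Ginzburg-Landau functionals.
\newblock {\em SIAM J. Math. Anal.}, 30(4):721--746, 1999.

\bibitem{JerrardSoner}
R.~L. Jerrard and H.~M. Soner.
\newblock The Jacobian and the Ginzburg-Landau energy.
\newblock {\em Calc. Var. Partial Differential Equations}, 14(2):151--191, 2002.

\bibitem{Luckhaus}
S.~Luckhaus.
\newblock Partial H\"older continuity for minima of certain energies among maps
into a Riemannian manifold.
\newblock {\em Indiana Univ. Math. J.}, 37(2):349--367, 1988.

\bibitem{Novack}
M.~R. Novack.
\newblock Dimension reduction for the Landau-de Gennes model: the vanishing
nematic correlation length limit.
\newblock {\em SIAM J. Math. Anal.}, 50(6):6007--6048, 2018.

\bibitem{Sandier}
\'E.~Sandier.
\newblock Lower bounds for the energy of unit vector fields and applications.
\newblock {\em J. Funct. Anal.}, 152(2):379--403, 1998.
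Erratum, ibid.\ 171(1):233, 2000.

\end{thebibliography}

\end{document}
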